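\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Px}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\cov}{Cov}

\title{A short proof of the Taylor expansion for\\
first-passage time distributions of Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

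\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Liang's theorem that the first-passage time
distribution of Brownian motion depends smoothly on the boundary along the
Cameron--Martin space and has a Taylor expansion with an explicit error bound.
One application of the Cauchy--Schwarz inequality shows that the change in the
distribution is a bounded linear function of the tensor powers of the
perturbation. Smoothness, the expansion and a sharper error bound all follow,
without Hermite polynomials, It\^o calculus or chaos expansions. We also give
short proofs of Liang's identities for the chaos kernels of the non-crossing
indicator, and extend the operator formula for these kernels from twice
continuously differentiable boundaries to continuous ones.
\end{abstract}

\section{Introduction}

The time at which Brownian motion first meets a curve is a classical object in
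probability, with applications to sequential testing and to the pricing of
barrier options. Its law is explicit for only a few curves (see
e.g.~\cite{Lerche}). One therefore often works with a tractable curve close to
the given one, and needs to know how the law reacts to this change.

Bounds on the change in the crossing probability were given
in~\cite{NFK,BN}, and its first derivative with respect to the boundary was
studied in~\cite{BD,LB}. Hobson, Williams and Wood~\cite{HWW} used the
Cameron--Martin theorem to expand the crossing probability about a straight
line. Recently Liang~\cite[Theorem~1]{Liang} treated an arbitrary continuous
boundary and the whole distribution function. He proved that this function is
infinitely differentiable in the uniform norm along the Cameron--Martin space,
and bounded the Taylor remainder. After the Cameron--Martin change of measure,
his proof builds multivariate Hermite martingales, writes them as iterated
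It\^o integrals and estimates their moments. This yields weak derivatives. They
are then shown to be strong derivatives by means of Dini's theorem and the fact
that a Brownian path almost surely does not touch the boundary without crossing
it.

At a fixed time, two other routes are available from general Gaussian analysis.
Smoothness is a case of the differentiability theorems of Gross~\cite{Gross}
and Kuo~\cite{Kuo} for translates of Wiener measure. A power series can also be
obtained by pairing the chaos expansion of a functional with that of a
stochastic exponential (see e.g.~\cite{Janson} or \cite[(3.2)]{Dor}). The first
route differentiates the Cameron--Martin density under the expectation, and the
second needs the orthogonal decomposition of that density. We show that it is
enough to know its mean and covariance.

\subsection{Overview of results}

Let $W$ be a standard Brownian motion on $[0,T]$. Write $\sC$ for the space of
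continuous functions on $[0,T]$ with the uniform norm, and
$\sU:=\{g\in\sC:g(0)>0\}$. For $g\in\sU$ and $t\in[0,T]$, put
\[
 \tau_g:=\inf\{s\in(0,T]:W_s\ge g(s)\},\qquad \Fb[g](t):=\Px(\tau_g>t),
\]
where $\inf\varnothing:=\infty$, and $F:=1-\Fb$.

Our main purpose is to prove Theorem~\ref{thm:taylor}. It states that $\Fb$ is
smooth along the Cameron--Martin space $\sH$, and that the remainder of order
$m$ satisfies
\[
 |R_m[g,h](t)|^2\le F[g](t)\,\Fb[g](t)\sum_{n>m}\frac{\|h\|_{\sH_t}^{2n}}{n!}.
\]
This contains Theorem~1 of~\cite{Liang}, with a smaller bound.

We then prove the other two theorems of~\cite{Liang}, which concern the chaos
kernels of $\ind_{\tau_g>t}$. Theorem~\ref{thm:chaos} links the kernels to the
derivatives of $\Fb$. Theorem~\ref{thm:operator} expresses them through the
taboo transition operators. It was proved in~\cite{Liang} for $g\in\sC^2$ using
estimates for parabolic equations up to the boundary. We need no such
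estimates, and obtain it for every $g\in\sU$.

\subsection{Proof outline and paper organisation}

As in~\cite{HWW,Liang}, we begin with the Cameron--Martin formula. We read it
as saying that $\Fb[g+h](t)-\Fb[g](t)$ is the covariance of $\ind_{\tau_g>t}$
with a density $\cE(h)$. The covariances of these densities equal the inner
products of the deterministic vectors
$e(h)=(\dot h^{\otimes n}/\sqrt{n!})_{n\ge1}$. Hence there is a bounded linear
operator $B$ with values in $\sC$ such that
\[
 \Fb[g+h]=\Fb[g]+Be(h).
\]
Since $e(h)$ is a power series with orthogonal terms, this identity is already
the Taylor expansion.

The ingredients are classical. Matching the inner products of exponential
vectors is the first step in a standard construction of the
Wiener--It\^o--Segal isomorphism (see e.g.~\cite{Parth}).
Inequality~\eqref{eq:key} below is Barankin's variance bound~\cite{Barankin};
see~\cite{JSH} for its Hilbert space form, which goes back to Parzen. Our
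observation is that this step alone, carried out with values in $\sC$, gives
all of Theorem~\ref{thm:taylor}.

Section~\ref{sec:prelim} fixes notation and lists the textbook facts that we
use. The theorems are stated in Section~\ref{sec:main} and proved in
Section~\ref{sec:proofs}. Section~\ref{sec:examples} compares the two error
bounds. No result of~\cite{Liang} or~\cite{LB} is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cameron--Martin space}

The Hilbert space $\sH$ consists of the absolutely continuous $h\in\sC$ with
$h(0)=0$ and $\dot h\in\sL^2((0,T))$. Its inner product is
$\langle h,k\rangle_\sH:=\int_0^T\dot h\dot k\,\dif s$. We write
$\|h\|_{\sH_t}^2:=\int_0^t\dot h^2\,\dif s$ and
$\dot h^{\otimes n}(t_1,\dots,t_n):=\prod_{i=1}^n\dot h(t_i)$, and set
\[
 \cE_t(h):=\exp\Bigl\{-\int_0^t\dot h\,\dif W-\tfrac12\|h\|_{\sH_t}^2\Bigr\},
 \qquad \cE(h):=\cE_T(h).
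\]
The Cameron--Martin formula (see e.g.~\cite[Ch.~VIII, \S2]{RY}) states that
\begin{equation}\label{eq:CM}
 \Px(W-h\in A)=\Ex\,\cE(h)\ind_{W\in A}
 \qquad\text{for $h\in\sH$ and Borel $A\subseteq\sC$.}
\end{equation}
In particular, $\Ex\,\cE(h)=1$.

\subsection{$\sH$-differentiability}

A map $V:\sU\to\sC$ is \emph{infinitely many times strongly
$\sH$-differentiable} if, for each $g\in\sU$, the map $V_g(h):=V[g+h]$ from
$\sH$ to $\sC$ has Fr\'echet derivatives $D^nV_g$ of all orders. We then write
\[
 \nabla^n_{(h_1,\dots,h_n)}V[g]:=D^nV_g(0)[h_1,\dots,h_n].
\]
This expression is bounded, symmetric and $n$-linear in $(h_1,\dots,h_n)$.
Since $D^nV_{g+h}(0)=D^nV_g(h)$, the definition agrees with the inductive one
in~\cite[Section~2.1]{Liang}.

We use the usual rule for termwise differentiation~\cite[\S8.6]{Dieu}. If a
series of differentiable maps between Banach spaces and the series of their
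derivatives both converge uniformly on an open ball, then the sum of the second
is the derivative of the sum of the first there.

\subsection{Iterated integrals}\label{sec:iterated}

This subsection is not needed for Theorem~\ref{thm:taylor}. Let
$\Delta_n(t):=\{0<t_1<\dots<t_n<t\}$. Let $J_t^{(0)}$ be the identity on
constants and, for $f\in\sL^2(\Delta_n(t))$, put
\[
 J_t^{(n)}(f):=\int_0^tJ_s^{(n-1)}(f(\,\cdot\,,s))\,\dif W_s,\qquad
 I_t^{(n)}(f):=n!\,J_t^{(n)}(f).
\]
The maps $J_t^{(n)}$ are isometries with mutually orthogonal ranges. Let
$(\mathcal F_t)$ be the augmented filtration of $W$. By the It\^o
representation and Wiener--It\^o theorems~\cite[Ch.~V, \S3]{RY}, every
$X\in\sL^2(\mathcal F_t)$ has unique representations
\[
 X=\Ex X+\int_0^tZ_s\,\dif W_s=\sum_{n\ge0}J_t^{(n)}(f_n).
\]
Here $Z$ is predictable with $\Ex\int_0^tZ_s^2\,\dif s<\infty$, the series
converges in mean square, and $f_0=\Ex X$. We call $f_n$ the \emph{$n$-th
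coefficient} of $X$. For $n\ge1$, It\^o's isometry gives
\begin{equation}\label{eq:recursion}
 \Ex\,XJ_t^{(n)}(f)=\int_0^t\Ex\,Z_sJ_s^{(n-1)}(f(\,\cdot\,,s))\,\dif s,
 \qquad f\in\sL^2(\Delta_n(t)).
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Taylor expansions}

\begin{theorem}\label{thm:taylor}
The map $\Fb$ takes $\sU$ into $\sC$ and is infinitely many times strongly
$\sH$-differentiable. For $g\in\sU$, $h\in\sH$ and $m\ge0$, the remainder
\[
 R_m[g,h]:=\Fb[g+h]-\Fb[g]-\sum_{n=1}^m\frac1{n!}\nabla^n_{(h,\dots,h)}\Fb[g]
\]
satisfies, for all $t\in[0,T]$,
\begin{equation}\label{eq:new}
 |R_m[g,h](t)|\le\bigl(F[g](t)\,\Fb[g](t)\bigr)^{1/2}
 \biggl(\sum_{n>m}\frac{\|h\|_{\sH_t}^{2n}}{n!}\biggr)^{1/2}.
\end{equation}
\end{theorem}

\begin{remark}
Since $F\le1$ and $(\sum a_n^2)^{1/2}\le\sum|a_n|$, inequality~\eqref{eq:new}
implies the bound of~\cite[Theorem~1]{Liang}:
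\begin{equation}\label{eq:old}
 |R_m[g,h](t)|\le\Fb[g](t)^{1/2}\sum_{n>m}\frac{\|h\|_{\sH_t}^n}{\sqrt{n!}}.
\end{equation}
\end{remark}

\subsection{Wiener--It\^o chaos expansions}

Fix $g\in\sU$ and $t\in(0,T]$. By Section~\ref{sec:iterated}, there are unique
\emph{chaos kernels} $\psi_t^{(n)}\in\sL^2(\Delta_n(t))$ such that, in mean
square,
\begin{equation}\label{eq:chaos}
 \ind_{\tau_g>t}=\Fb[g](t)+\sum_{n\ge1}I_t^{(n)}(\psi_t^{(n)}).
\end{equation}
Put $\kappa_r(s):=s\wedge r$.

\begin{theorem}[{\cite[Theorem~2]{Liang}}]\label{thm:chaos}
For $n\ge1$ and $h\in\sH$,
\begin{equation}\label{eq:deriv}
 \nabla^n_{(h,\dots,h)}\Fb[g](t)
 =(-1)^n(n!)^2\int_{\Delta_n(t)}\psi_t^{(n)}\,\dot h^{\otimes n}.
\end{equation}
Moreover, almost everywhere on $\Delta_n(t)$,
\begin{equation}\label{eq:kernel}
 \psi_t^{(n)}(t_1,\dots,t_n)=\frac{(-1)^n}{n!}\,
 \frac{\partial^n}{\partial t_1\cdots\partial t_n}
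 \nabla^n_{(\kappa_{t_1},\dots,\kappa_{t_n})}\Fb[g](t).
\end{equation}
\end{theorem}

For $0\le s<t$ and $x<g(s)$, let $W^{s,x}$ be a Brownian motion started from
$x$ at time $s$, and let $\tau_g^{s,x}$ be the first time it meets $g$. The
taboo transition operator is
\[
 (Q_t\phi)(s,x):=\Ex\,\phi(t,W_t^{s,x})\ind_{\tau_g^{s,x}>t},
\]
for Borel $\phi$ such that the expectation exists.

\begin{theorem}\label{thm:operator}
Let $g\in\sU$, $t\in(0,T]$ and $n\ge1$. For almost every
$(t_1,\dots,t_n)\in\Delta_n(t)$,
\begin{equation}\label{eq:operator}
 \psi_t^{(n)}(t_1,\dots,t_n)=\frac1{n!}
 \bigl(Q_{t_1}\partial_xQ_{t_2}\cdots\partial_xQ_{t_n}\partial_xQ_t1\bigr)(0,0),
\end{equation}
where the expectations converge absolutely and the derivatives exist in the
classical sense.
\end{theorem}

\begin{remark}
For $g\in\sU\cap\sC^2$ this is \cite[Theorem~3]{Liang}. The present version
also covers, for instance, piecewise linear boundaries. Formulae of this type
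go back to Veretennikov and Krylov~\cite{VK}, and
Dorogovtsev~\cite[Lemma~3.1]{Dor} gave one for Brownian motion stopped at a
fixed level. Finding kernels by iterating a martingale representation is a
familiar method, used in~\cite{DT} and in~\cite{Liang}. The simplification here
is to iterate with square-integrable rather than bounded functions. This
removes the need to control gradients near the boundary.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Taylor expansions}

\begin{proof}[Proof of Theorem~\ref{thm:taylor}]
For every $g\in\sU$ we have $\Px(\tau_g=t)\le\Px(W_t=g(t))=0$, so
$\Fb[g]\in\sC$. Fix $g$, and put
\[
 G(h):=\Fb[g+h]-\Fb[g]\in\sC,\qquad
 \sigma(t):=\bigl(F[g](t)\,\Fb[g](t)\bigr)^{1/2}\le1 .
\]
Thus $\sigma(t)$ is the standard deviation of $\ind_{\tau_g>t}$. Since
$\{\tau_{g+h}>t\}=\{W-h<g\text{ on }[0,t]\}$, formula~\eqref{eq:CM} gives
\[
 G(h)(t)=\cov\bigl(\ind_{\tau_g>t},\,\cE(h)\bigr).
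\]

\emph{Linearisation.} In the Hilbert space
$\sK:=\bigoplus_{n\ge1}\sL^2((0,T)^n)$, let
$e(h):=\sum_{n\ge1}\dot h^{\otimes n}/\sqrt{n!}$. From
$\cE(h)\cE(k)=\exp\{\langle h,k\rangle_\sH\}\,\cE(h+k)$ we get
\[
 \cov\bigl(\cE(h),\cE(k)\bigr)=\exp\{\langle h,k\rangle_\sH\}-1
 =\langle e(h),e(k)\rangle_\sK .
\]
By the Cauchy--Schwarz inequality, all finite linear combinations therefore
satisfy
\begin{equation}\label{eq:key}
 \Bigl|\sum_ic_iG(h_i)(t)\Bigr|\le\sigma(t)\Bigl\|\sum_ic_ie(h_i)\Bigr\|_\sK,
 \qquad t\in[0,T].
\end{equation}
So $e(h)\mapsto G(h)$ gives a well-defined bounded linear map from the span of
the vectors $e(h)$ to $\sC$. Extend it by continuity to the closed span, and by
zero on the orthogonal complement. We obtain a linear map $B:\sK\to\sC$ with
$|(Bf)(t)|\le\sigma(t)\|f\|_\sK$ for all $f$ and $t$, and
\begin{equation}\label{eq:series}
 G(h)=Be(h)=\sum_{n\ge1}P_n(h),\qquad
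 P_n(h):=\frac{B\dot h^{\otimes n}}{\sqrt{n!}}.
\end{equation}

\emph{Smoothness.} The polynomial $P_n$ is the restriction to the diagonal of
the $n$-linear map $B(\dot h_1\otimes\dots\otimes\dot h_n)/\sqrt{n!}$, whose
norm is at most $1/\sqrt{n!}$. By the product rule,
$\|D^jP_n(h)\|\le n^jr^n/\sqrt{n!}$ whenever $j\ge0$, $r\ge1$ and
$\|h\|_\sH\le r$. These bounds are summable in $n$, so \eqref{eq:series} can be
differentiated termwise any number of times. Hence $G:\sH\to\sC$ is smooth.
As $G(zh)=\sum_nz^nP_n(h)$, we also have
$\nabla^n_{(h,\dots,h)}\Fb[g]=n!\,P_n(h)$.

\emph{Remainder.} It follows that
$R_m[g,h]=B\sum_{n>m}\dot h^{\otimes n}/\sqrt{n!}$. The summands are
orthogonal in $\sK$, so
\[
 |R_m[g,h](t)|\le\sigma(t)
 \biggl(\sum_{n>m}\frac{\|h\|_\sH^{2n}}{n!}\biggr)^{1/2}.
\]
Replacing $h$ by $h(\,\cdot\wedge t)$ does not change the function
$z\mapsto\Fb[g+zh](t)$, nor therefore its Taylor remainder $R_m[g,h](t)$. It
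turns $\|h\|_\sH$ into $\|h\|_{\sH_t}$, and \eqref{eq:new} follows.
\end{proof}

\subsection{Wiener--It\^o chaos expansions}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
We have $\cE_t(h)=1-\int_0^t\dot h(s)\cE_s(h)\,\dif W_s$, and the integrand is
square-integrable. Induction on $n$ in~\eqref{eq:recursion} gives
\[
 \Ex\,\cE_t(h)J_t^{(n)}(f)=(-1)^n\int_{\Delta_n(t)}f\,\dot h^{\otimes n}.
\]
Multiply~\eqref{eq:chaos} by $\cE_t(zh)=\cE(zh(\,\cdot\wedge t))$ and take
expectations. By~\eqref{eq:CM},
\[
 \Fb[g+zh](t)=\Fb[g](t)
 +\sum_{n\ge1}(-z)^n\,n!\int_{\Delta_n(t)}\psi_t^{(n)}\,\dot h^{\otimes n},
 \qquad z\in\mathbb R .
\]
Differentiating $n$ times at $z=0$ proves~\eqref{eq:deriv}.

Let $\tilde\psi$ be the symmetric extension of $\psi_t^{(n)}$ to $(0,t)^n$. A
symmetric multilinear form is determined by its values on the diagonal, so
\eqref{eq:deriv} implies
\[
 \nabla^n_{(h_1,\dots,h_n)}\Fb[g](t)=(-1)^nn!\int_{(0,t)^n}
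 \tilde\psi\cdot(\dot h_1\otimes\dots\otimes\dot h_n).
\]
For $h_i=\kappa_{t_i}$, the integral is that of $\tilde\psi$ over
$\prod_i(0,t_i)$. Almost every $t_n$ is a Lebesgue point of the integrable map
$s\mapsto\tilde\psi(\,\cdot\,,s)\in\sL^1((0,t)^{n-1})$. At such a point, for
all $t_1,\dots,t_{n-1}$ at once, the $t_n$-derivative of the integral is the
integral of $\tilde\psi(\,\cdot\,,t_n)$ over $\prod_{i<n}(0,t_i)$. Repeating
this in the remaining variables gives~\eqref{eq:kernel}.
\end{proof}

For Theorem~\ref{thm:operator} we need regularity only in the open set
$D_t:=\{(s,x):0<s<t,\ x<g(s)\}$. The next lemma is a form of the classical
interior smoothness of parabolic functions (cf.~\cite{Doob}). We include a
proof because $\phi$ may be unbounded. Let $\varphi_\theta$ denote the centred
normal density with variance $\theta$.

\begin{lemma}\label{lem:smooth}
If $\Ex\,|\phi(t,W_t)|\ind_{\tau_g>t}<\infty$, then $Q_t|\phi|$ is finite on
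$D_t$ and $Q_t\phi\in\sC^\infty(D_t)$.
\end{lemma}

\begin{proof}
We may assume that $\phi\ge0$. Put $u:=Q_t\phi$, with values in $[0,\infty]$.
Each point of $D_t$ lies in a set $S:=(a,b)\times(-\infty,c)$ with $0<a<b<t$
and $c<\min_{[a,b]}g$. For $a\le s<b$ and $x<c$, stop $W^{s,x}$ when it reaches
$c$ or at time $b$, whichever comes first. The strong Markov property and the
reflection principle give
\begin{equation}\label{eq:mean}
 u(s,x)=\int_{-\infty}^cp_1(s,x;y)\,u(b,y)\,\dif y
       +\int_a^bp_2(s,x;v)\,u(v,c)\,\dif v,
\end{equation}
where
\begin{align*}
 p_1(s,x;y)&:=\varphi_{b-s}(y-x)
   \Bigl(1-\exp\Bigl\{-\frac{2(c-x)(c-y)}{b-s}\Bigr\}\Bigr),\\
 p_2(s,x;v)&:=\frac{c-x}{v-s}\,\varphi_{v-s}(c-x)\,\ind_{v>s}.
\end{align*}
By the Markov property,
$\Ex\,u(a,W_a)\ind_{\tau_g>a}=\Ex\,\phi(t,W_t)\ind_{\tau_g>t}<\infty$. The
event $\{\tau_g>a,\ W_a<c\}$ is a non-empty open set of paths starting at $0$,
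so it has positive probability. Hence $u(a,x_0)<\infty$ for some $x_0<c$.

Both kernels are smooth in $(s,x)\in S$. Let $(s,x)$ range over a compact
subset of $S$, on which $s\ge a+2\delta$ for some $\delta>0$. We claim that
each $(s,x)$-derivative of $p_i$, of any order $j\ge0$, is bounded in absolute
value by a constant times $p_i(a,x_0;\,\cdot\,)$.

The derivatives of $p_2$ are bounded and vanish for $v\le a+\delta$, while
$p_2(a,x_0;\,\cdot\,)$ is positive and continuous on $[a+\delta,b]$. The
derivatives of $p_1$ are bounded, are $O(c-y)$ as $y\uparrow c$, and are
$O(\varphi_{b-a-\delta}(y))$ as $y\to-\infty$. On the other hand,
$p_1(a,x_0;y)$ is positive and continuous for $y<c$, has a simple zero at $c$,
and is asymptotic to $\varphi_{b-a}(y-x_0)$ as $y\to-\infty$. This proves the
claim.

The integrals in~\eqref{eq:mean} are finite at $(a,x_0)$. By the claim they are
finite on $S$ and can be differentiated there under the integral sign any
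number of times.
\end{proof}

\begin{lemma}\label{lem:rep}
If $X:=\phi(t,W_t)\ind_{\tau_g>t}$ is square-integrable, then the integrand in
its It\^o representation is
\[
 Z_s=(\partial_xQ_t\phi)(s,W_s)\,\ind_{\tau_g>s}
 \qquad(\dif s\times\dif\Px)\text{-a.e.}
\]
In particular, the right-hand side is square-integrable for almost every
$s\in(0,t)$.
\end{lemma}

\begin{proof}
Put $u:=Q_t\phi$ and
$M_s:=\Ex(X\mid\mathcal F_s)=\Ex X+\int_0^sZ\,\dif W$. For each $s\in(0,t)$,
the Markov property gives $M_s=u(s,W_s)\ind_{\tau_g>s}$ a.s. By continuity,
almost surely $M_s=u(s,W_s)$ for all $s\in(0,\tau_g\wedge t)$, and $M_s=0$
whenever $\tau_g<s<t$.

Fix rationals $0<a<b<t$. The quantity
$\int_a^bZ_s\,\dif s=[M,W]_b-[M,W]_a$ is a limit in probability of sums of
products of increments of $M$ and $W$ in $[a,b]$. It therefore vanishes a.s.\
on $\{\tau_g<a\}$. By Lemma~\ref{lem:smooth}, there are
$u_j\in\sC_c^\infty(\mathbb R^2)$ that agree with $u$ on open sets
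$O_j\uparrow D_t$. On $\{\tau_g>b\}$, the graph of $W$ over $[a,b]$ lies in
some $O_j$, and then $M_s=u_j(s,W_s)$ on $[a,b]$. It\^o's formula for $u_j$ now
gives
\[
 \int_a^bZ_s\,\dif s=\int_a^b\partial_xu(s,W_s)\,\dif s
 \qquad\text{a.s.\ on }\{\tau_g>b\}.
\]
As $a$ and $b$ are arbitrary rationals, this identifies $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:operator}]
We show by induction on $n$, for all $t$ and $\phi$ at once, that the $n$-th
coefficient of a square-integrable $X=\phi(t,W_t)\ind_{\tau_g>t}$ is
\[
 K_n(t_1,\dots,t_n):=
 \bigl(Q_{t_1}\partial_xQ_{t_2}\cdots\partial_xQ_{t_n}\partial_xQ_t\phi\bigr)(0,0),
\]
and that this expression is well defined almost everywhere. It is built from
integrals and limits of difference quotients, so it is a Borel function on a
Borel domain. For $n=0$ the assertion is $\Ex X=(Q_t\phi)(0,0)$.

Let $n\ge1$. By Lemma~\ref{lem:rep}, for almost every $s$ the variable $Z_s$ is
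square-integrable and has the same form as $X$, with $(t,\phi)$ replaced by
$(s,\partial_xQ_t\phi)$. By the induction hypothesis, its $(n-1)$-th
coefficient is $K_n(\,\cdot\,,s)$. Hence $K_n$ is defined almost everywhere,
and $\int_{\Delta_n(t)}K_n^2\le\int_0^t\Ex Z_s^2\,\dif s<\infty$.
Identity~\eqref{eq:recursion} now reads
\[
 \Ex\,XJ_t^{(n)}(f)=\int_{\Delta_n(t)}K_nf,\qquad f\in\sL^2(\Delta_n(t)),
\]
which completes the induction. For $\phi\equiv1$ the $n$-th coefficient is
$n!\,\psi_t^{(n)}$, and we obtain~\eqref{eq:operator}.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Linear boundary]
Take the data of \cite[Example~1]{Liang}: $g(s)=\frac14+\frac3{10}s$, $h(s)=s$
and $t=1$. Then $\|h\|_{\sH_1}=1$. With $\Phi$ the standard normal distribution
function, the Bachelier--L\'evy formula gives
\[
 \Fb[g](1)=\Phi(0.55)-\exp\{-0.15\}\,\Phi(0.05)\approx0.2613 .
\]
The two bounds on $|R_m[g,h](1)|$, rounded to three decimals, are as follows.
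\begin{center}
\begin{tabular}{lccccc}
\toprule
$m$ & 0 & 1 & 2 & 3 & 4\\
\midrule
Bound~\eqref{eq:old} & 1.262 & 0.751 & 0.390 & 0.181 & 0.077\\
Bound~\eqref{eq:new} & 0.576 & 0.372 & 0.205 & 0.100 & 0.044\\
\bottomrule
\end{tabular}
\end{center}
\end{example}

\begin{example}[Remote boundary]
Let $g\equiv a>0$, so that $F[g](t)=2\Phi(-a/\sqrt t)$. Fix $m$, $t$ and $h$
with $\|h\|_{\sH_t}>0$, and let $a\to\infty$. The right-hand side
of~\eqref{eq:old} tends to a positive constant, whereas that of~\eqref{eq:new}
is $O(\exp\{-a^2/(4t)\})$.
\end{example}

\end{document}
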